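\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}

\title[Two multi-graftings suffice]{Two multi-graftings suffice in the Fuchsian case: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Calsamiglia, Deroin and Francaviglia that two multi-graftings lead from any exotic $\CP$-structure with Fuchsian holonomy to any other with the same holonomy.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed surface of genus at least $2$ and $\rho:\pi_1(S)\to\mathrm{PSL}(2,\mathbb R)$ a \emph{Fuchsian}, that is discrete and faithful, representation. We identify $\pi_1(S)$ with its image $\Gamma$, write $\HH^\pm$ for the upper and lower half-planes, and orient $S$ as $\Gamma\backslash\HH^+$. A projective structure with holonomy $\rho$ is given by a developing map, an orientation-preserving $\Gamma$-equivariant local diffeomorphism $D:\widetilde S\to\CP$, taken up to equivariant diffeomorphisms of $\widetilde S$. Call $\mathcal P(\rho)$ the set of these structures. It contains the uniformizing structure $\sigma_u=\Gamma\backslash\HH^+$, and its other elements are called \emph{exotic}.

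A \emph{multi-grafting} changes an element of $\mathcal P(\rho)$ by inserting annuli along suitable disjoint curves. Goldman \cite{Go} showed that a single multi-grafting of $\sigma_u$ reaches any exotic structure. Calsamiglia, Deroin and Francaviglia treated the case of an exotic starting point.

\begin{theorem}[{\cite[Theorem 1.1]{CDF}}]\label{t:main}
For all exotic $\sigma_1,\sigma_2\in\mathcal P(\rho)$, two successive multi-graftings transform $\sigma_1$ into $\sigma_2$.
\end{theorem}

The purpose of this note is to give a simpler proof. As in \cite{CDF}, the point is that one multi-grafting is enough when the multi-curves $\alpha$ and $\gamma$ describing the source and the target cross each other. The argument given there builds graftable curves by perturbation, with variants for repeated intersections and for parallel components. It then identifies the grafted structure with a resolution of crossings by a case analysis of homotopies, and finally inverts the resolution.

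Here a single formula produces the curve to be grafted directly from $\alpha$ and $\gamma$, as a chain of semicircles. It is graftable because nesting of semicircles is transitive. After grafting, the preimage of $\HH^-$ consists of one strip for each vertex and each edge of the lifts of $\gamma$, subdivided by those of $\alpha$, and the strips are glued as the vertices and edges are. This identifies the result, with no homotopy to construct and no operation on multi-curves to invert. The only theorem on projective structures that we use is Goldman's.

Several ingredients come from earlier work. The statement of Proposition~\ref{p:one} is contained in \cite[Proposition 3.3 and Lemma 4.1]{CDF}. We also take from \cite{CDF} the deduction of Theorem~\ref{t:main} from it, and the idea of a curve that winds close to the circles containing the lifts of $\alpha$. Recognizing a structure by the preimage of $\HH^-$ goes back to \cite{Go}. The shift of indices in our construction is suggested by the cancellation law for Luo's product of multi-curves (see \cite{Luo} and \cite[\S2.5]{Ito}), although we do not use that law. Related computations of iterated graftings are due to Ito \cite[Theorem 1.3]{Ito}, through geometric limits of Kleinian groups, and to Thompson \cite{Th} for Schottky holonomy. Fujii \cite{Fu} has adapted the method of \cite{CDF} to real projective surfaces.

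\section{Grafting and half-planes}

\subsection{Definitions}\label{ss:def}
A \emph{multi-curve} is a union of finitely many disjoint, homotopically non-trivial simple closed curves, some of which may be isotopic. Since the non-trivial elements of $\Gamma$ are hyperbolic, a multi-curve $\beta$ is \emph{graftable} in $\sigma\in\mathcal P(\rho)$ as soon as $D$ is injective on every lift $b$ of every component. The multi-grafting $\Gr(\sigma,\beta)\in\mathcal P(\rho)$ is then formed by slitting $\widetilde S$ along each $b$ and inserting the \emph{bubble} $\CP\setminus\overline{D(b)}$, on which the new developing map is the inclusion. For either orientation of $b$, the right bank of $b$ is glued to the left bank of $D(b)$, and the left bank of $b$ to the right bank of $D(b)$.

Every multi-curve $\alpha$ is graftable in $\sigma_u$, and $\Gr_\alpha:=\Gr(\sigma_u,\alpha)$ is unchanged by isotopies of $\alpha$.

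\begin{theorem}[Goldman {\cite[Theorem C]{Go}}]\label{t:goldman}
Every element of $\mathcal P(\rho)$ equals $\Gr_\alpha$ for some, possibly empty, multi-curve $\alpha$.
\end{theorem}

\subsection{Decomposition into half-planes}\label{ss:half}
We always draw the components of a multi-curve $\alpha$ in $\sigma_u$ as curves equidistant from closed geodesics. Their lifts to $\HH^+$, the \emph{$\alpha$-lines}, are disjoint circular arcs with endpoints on $\RP$. Two of them either have no common endpoint, or share both endpoints and are called \emph{parallel}. A \emph{region} is a component of their complement in $\HH^+$.

The bubble of an $\alpha$-line $a$ consists of a copy $\HH^-_a$ of $\HH^-$, the two intervals of $\RP\setminus\partial a$, and the two sides of $a$ in $\HH^+$. To a region $P$ adjacent to $a$, the grafting attaches the side of $a$ that does not contain $P$. Let $I(P,a)$ be the interval bordering that side. The sides attached to $P$ along all its boundary lines complete it to a full copy $\HH^+_P$ of $\HH^+$. So the universal cover of $\Gr_\alpha$ has the following description.
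\begin{quote}
There is one half-plane $\HH^+_P$ for each region and one half-plane $\HH^-_a$ for each $\alpha$-line. When $P$ is adjacent to $a$, they are joined along $I(P,a)$. On each piece, $D$ is the inclusion in $\CP$.
\end{quote}

\begin{lemma}\label{l:recognize}
Let $\sigma\in\mathcal P(\rho)$ have developing map $D$, and let $\gamma$ be a multi-curve. If the components of $D^{-1}(\HH^-)$ are in $\Gamma$-equivariant bijection with the $\gamma$-lines, then $\sigma=\Gr_\gamma$.
\end{lemma}

\begin{proof}
Write $\sigma=\Gr_\delta$ by Theorem~\ref{t:goldman}. By the description above, the $\delta$-lines are in equivariant bijection with the $\gamma$-lines. Passing to orbits matches the components of $\delta$ with those of $\gamma$. Matched components have lifts with the same stabilizer, so they are homotopic to the same closed geodesic. Hence $\delta$ and $\gamma$ are isotopic.
\end{proof}

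\section{Crossing multi-curves: one multi-grafting}

This section is devoted to the following statement.

\begin{prop}\label{p:one}
Let $\alpha$ and $\gamma$ be non-empty multi-curves such that every component of each has positive geometric intersection number with the other. Then $\Gr_\gamma=\Gr(\Gr_\alpha,\beta)$ for some multi-curve $\beta$ graftable in $\Gr_\alpha$.
\end{prop}

The hypothesis prevents a component of $\alpha$ from being isotopic to one of $\gamma$. So if both are drawn close enough to their geodesics, an $\alpha$-line and a $\gamma$-line meet at most once, and transversally. Call these intersection points \emph{vertices}. Every $\alpha$-line and every $\gamma$-line carries a bi-infinite sequence of them. They divide the $\gamma$-lines into compact \emph{edges}. There are finitely many vertices and edges modulo $\Gamma$.

\subsection{Construction of the multi-curve}\label{ss:construction}
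Fix a number $K>1$, to be chosen large. Given an $\alpha$-line $a$, change coordinate by an element of $\mathrm{PSL}(2,\mathbb R)$ so that $a$ is a ray from $0$ to $\infty$. Its positive and negative sides are those bordered by $\mathbb R_+$ and $\mathbb R_-$. Let $m_+-1$ and $m_--1$ be the numbers of other $\alpha$-lines parallel to $a$ on these two sides. List the vertices on $a$ as $v_j$, $j\in\mathbb Z$, by increasing modulus. On the two intervals $\mathbb R_\pm$ bordering $\HH^-_a$, mark the points
\begin{equation}\label{e:points}
x_j^+=K^{m_+}|v_j|,\qquad x_j^-=-K^{-m_-}|v_j|.
\end{equation}

The \emph{lower arcs} in $\HH^-_a$ are the semicircles joining $x_j^+$ to $x_{j+1}^-$. They are nested and cut $\HH^-_a$ into strips, one for each vertex: the strip $N(v_j)$ lies between the arc with endpoint $x_j^-$ and the arc with endpoint $x_j^+$.

The coordinate is unique up to dilations, which do not affect the construction, and the map $z\mapsto-1/z$. The latter exchanges $m_+$ with $m_-$ and only renames $v_j$ as $v_{-j}$ and $x_j^\pm$ as $x_{-j}^\mp$. So the marked points, the lower arcs and the strips $N(v)$ are independent of the coordinate, and therefore $\Gamma$-equivariant.

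Now let $e$ be an edge and $P$ the region it crosses. An endpoint $v_j\in a$ of $e$ determines one marked point on $I(P,a)$, namely $x_j^+$ if $P$ is on the negative side of $a$, and $x_j^-$ otherwise. The \emph{upper arc} $\hat e$ is the geodesic of $\HH^+_P$ joining the two marked points determined by the endpoints of $e$.

Distinct upper arcs are disjoint. Indeed, two edges crossing $P$ are disjoint, and since the $x_j^\pm$ come in the same order as the $v_j$, they can be prolonged outside $P$ to disjoint arcs ending at their marked points. So the two pairs of marked points are unlinked in $\RP$.

Each marked point is an endpoint of exactly one upper arc and one lower arc. All these arcs thus form a $\Gamma$-invariant one-dimensional submanifold $\widetilde\beta$ of the universal cover of $\Gr_\alpha$. It consists of finitely many orbits of compact arcs, so it projects to a finite union $\beta$ of disjoint simple closed curves.

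Travel along $\widetilde\beta$ in either direction, and let $\hat e,s,\hat e'$ be consecutive arcs, $s$ being a lower arc in $\HH^-_a$. Choose the coordinate for $a$ so that $s$ starts on $\mathbb R_+$. Then $s$ runs clockwise from some $x_j^+$ to $x_{j+1}^-$, the edge $e$ ends at $v_j$, and the edge $e'$ leaves $v_{j+1}$ on the positive side of $a$. Since the inside of $s$ is on its right,
\begin{equation}\label{e:vertex}
N(\text{end of }e)\text{ is on the right of }s,\qquad
N(\text{start of }e')\text{ is on the left of }s.
\end{equation}

\subsection{Graftability}\label{ss:graftable}
For oriented geodesics $s,s'$ of $\HH^-$, write $s\prec s'$ if their closures are disjoint, $s'$ is on the right of $s$, and $s$ is on the left of $s'$. This says that the half-planes on their right are strictly nested, so $\prec$ is transitive.

\begin{lemma}\label{l:nested}
If $K$ is large enough, then $D(s)\prec D(s')$ whenever $s,s'$ are successive lower arcs on an oriented component of $\widetilde\beta$.
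\end{lemma}

\begin{proof}
Keep the notation and the coordinate just chosen, so that $s'$ follows $\hat e'$. Let $a'\ne a$ be the $\alpha$-line on which $e'$ ends. Say that $D(s)$ runs from $x$ to $y$, and $D(s')$ from $x'$ to $y'$. It suffices to show that
\begin{equation}\label{e:order}
y<y'<x'<x .
\end{equation}
By \eqref{e:points}, $x$ and $-y$ are positive constants times $K^{m_+}$ and $K^{-m_-}$.

If $a'$ is parallel to $a$, it is the next ray on the positive side, and the same coordinate serves for $a'$. Then $x'$ and $-y'$ are positive constants times $K^{m_+-1}$ and $K^{-m_--1}$, so \eqref{e:order} holds for large $K$.

Otherwise $a'$ has endpoints $0<p<q<\infty$, and $s'$ starts on the interval $(p,q)$. Applying \eqref{e:points} to $a'$ in the coordinate $(z-p)/(q-z)$ shows that $x'\to q$ and $y'\to p$ as $K\to\infty$. Since $y<0$ and $x\to+\infty$, again \eqref{e:order} holds for large $K$.

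There are finitely many oriented edges $e'$ modulo $\Gamma$, so one $K$ works for all of them.
\end{proof}

Fix such a $K$. Let $b$ be an oriented component of $\widetilde\beta$, with consecutive arcs
\[
\dots,\ s_{k-1},\ \hat e_k,\ s_k,\ \hat e_{k+1},\ \dots\qquad(k\in\mathbb Z).
\]
By transitivity, $D(s_k)\prec D(s_l)$ for all $k<l$. So the $D(s_k)$ have disjoint closures, and the open strips $N(e_k)\subset\HH^-$ between $D(s_{k-1})$ and $D(s_k)$ are disjoint. Each $D(\hat e_k)$ is the complex conjugate of a diagonal of $N(e_k)$, so these arcs are disjoint too. Hence $b$ is a line, not a circle, and $D$ is injective on it. This proves that $\beta$ is a graftable multi-curve.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.85,>=stealth,font=\footnotesize]
\draw[gray] (-3.4,0)--(3.4,0);
\draw (1,0) arc (0:-180:1);
\draw (3,0) arc (0:-180:3);
\draw[very thick,->] (2,0) arc (0:-180:2);
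\node[above] at (2,0) {$x_j^+$};
\node[above] at (-2,0) {$x_{j+1}^-$};
\node[above] at (0,0) {$0$};
\node at (0,-1.45) {$N(v_j)$};
\node at (0,-2.45) {$N(v_{j+1})$};
\begin{scope}[xshift=8.2cm]
\draw[gray] (-3.4,0)--(3.4,0);
\draw (1,0) arc (0:-180:1);
\draw (3,0) arc (0:-180:3);
\draw[very thick,->] (2,0) arc (0:-180:2);
\draw (-3,0) arc (180:0:2.5);
\draw (-2,0) arc (180:0:1.5);
\node at (-.5,2.85) {$D(\hat e_k)$};
\node at (-.5,1.85) {$D(\hat e_{k+1})$};
\node at (0,-1.45) {$N(e_{k+1})$};
\node at (0,-2.45) {$N(e_k)$};
\end{scope}
\end{tikzpicture}
\caption{A lower arc $s_k$ (thick) in $\HH^-_a$, and its image in the spiral $D(b)$. The edge $e_k$ ends at $v_j$, and $e_{k+1}$ starts at $v_{j+1}$. Grafting glues the inner strip of each picture to the outer strip of the other.}\label{f:strips}
\end{figure}

\subsection{Computation of the grafted structure}
Let $g\in\Gamma$ generate the stabilizer of $b$. It shifts the sequence $D(s_k)$, so it fixes no endpoint of these arcs, and they shrink to the fixed points of $g$ as $k\to\pm\infty$. The strips $N(e_k)$ are therefore all the components of $\HH^-\setminus D(b)$. We regard them as subsets of the bubble of $b$. By Lemma~\ref{l:nested},
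\begin{equation}\label{e:edge}
N(e_k)\text{ is on the left of }D(s_k),\qquad
N(e_{k+1})\text{ is on the right of }D(s_k).
\end{equation}

Let $D'$ be the developing map of $\Gr(\Gr_\alpha,\beta)$. The set $D'^{-1}(\HH^-)$ is assembled from the strips $N(v)$, one for each vertex, and the strips $N(e)$ in the new bubbles, one for each edge. They are glued along the lower arcs, right banks to left banks. By \eqref{e:vertex} and \eqref{e:edge}, the two gluings along $s_k$ join
\[
N(e_k)\ \text{ to }\ N(\text{end of }e_k),\qquad
N(e_{k+1})\ \text{ to }\ N(\text{start of }e_{k+1});
\]
see Figure~\ref{f:strips}. Thus $N(e)$ is glued to $N(v)$ exactly when $v$ is an endpoint of $e$, and there are no other gluings. The components of $D'^{-1}(\HH^-)$ then correspond equivariantly to those of the graph formed by the vertices and edges, which are the $\gamma$-lines. Lemma~\ref{l:recognize} gives $\Gr(\Gr_\alpha,\beta)=\Gr_\gamma$, and Proposition~\ref{p:one} is proved.\qed

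\section{Connecting two exotic structures}

We can now prove Theorem~\ref{t:main}. By Theorem~\ref{t:goldman} we have $\sigma_i=\Gr_{\alpha_i}$ for $i=1,2$, and $\alpha_i$ is non-empty because $\sigma_i$ is exotic. Choose a simple closed curve $\gamma$ having positive geometric intersection number with every component of $\alpha_1$ and of $\alpha_2$. For instance, if $\varphi$ is a pseudo-Anosov map of $S$, then $i(\varphi^n(c),c')\to\infty$ for any two essential simple closed curves $c,c'$ \cite[Expos\'e 12]{FLP}, so $\gamma=\varphi^n(c)$ will do for large $n$.

Both pairs $(\alpha_1,\gamma)$ and $(\gamma,\alpha_2)$ satisfy the hypothesis of Proposition~\ref{p:one}. Hence one multi-grafting takes $\sigma_1$ to $\Gr_\gamma$, and a second takes $\Gr_\gamma$ to $\sigma_2$.\qed

\end{document}
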